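# On a Necessary and Sufficient Condition for Stable Explosion and High-Precision Localization of Vertical Asymptotes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article considers solutions of quadratic systems that become infinite in finite time. An explosion is called stable if small time-dependent errors in the right-hand side move the vertical asymptote only slightly. It is proved that an explosion is stable if and only if there is a polynomial satisfying explicit sign conditions. No assumption is made on the dynamics at infinity, which may be chaotic. Given this polynomial, a rescaled power series method finds $N$ guaranteed bits of the explosion time in $O(N)$ steps and polynomial time. Some restriction such as stability is necessary: for one fixed quadratic system with rational data, the explosion times are all the positive lower semicomputable numbers.

## 1. Introduction

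Let us consider the Cauchy problem
$$\dot X=F(X)=B_0+B_1X+\varphi(X),\qquad X(0)=X^0\in\mathbb R^n,\tag{1}$$
where $B_0$ is a vector, $B_1$ is a matrix, and the components of $\varphi$ are quadratic forms. Let $[0,T)$ be the maximal interval of existence. If $T<\infty$, then $\|X(t)\|\to\infty$ as $t\to T$, and we say that the solution *explodes*.

An explosion can be very fragile. For the system
$$\dot x_1=x_1^2-x_2^2,\qquad \dot x_2=2x_1x_2,$$
which is the complex equation $\dot z=z^2$, the solution starting at $(1,0)$ has the asymptote $t=1$. Yet all solutions with $x_2(0)\ne0$ are bounded. It is therefore natural to ask which asymptotes survive the errors of a computation, and how they can be recognized and located.

Pchelintsev [1] proved that an asymptote exists, for suitable initial values, when one equation of (1) has a definite quadratic right-hand side of a special form. He also showed that the FGBFI (firmly grounded backward-forward integration) power series method approaches the asymptote from the left without crossing it. Other sufficient conditions for quadratic systems are given in [2,3].

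Another approach compactifies the phase space [4]. Matsue [5,6] derives explosions from hyperbolic equilibria, periodic orbits and normally hyperbolic manifolds at infinity. The articles [7–9] give computer-assisted enclosures of $T$ for solutions that tend to an equilibrium at infinity. Graf, Kevrekidis and Townsend [10] classify parameter values by such equilibria and leave explosions without a limiting direction unresolved. These conditions are sufficient, but not necessary.

As for the cost, Hoel and Meo [11] approximate $T$ with error $O(\varepsilon)$ in $O(1/\varepsilon)$ operations, under growth assumptions that force the explosion. Pouly and Graça [12] solve polynomial systems efficiently inside the interval of existence, which gives no upper bound for $T$. It is known that $T$ can be noncomputable for a computable analytic right-hand side [13], and that the property $T<\infty$ is undecidable for polynomial systems [14].

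This article obtains three results.

* Theorem 1 is a necessary and sufficient algebraic condition for stable explosion. The theorem of [1] corresponds to polynomials of degree one.
* Theorem 2 says that every stable explosion with rational data can be recognized, and then enclosed from both sides to accuracy $\varepsilon$ in $O(\log(1/\varepsilon))$ steps. The step rule of [1] needs at least a constant times $1/\varepsilon$ steps.
* Theorem 3 says that neither recognition nor localization is possible for all explosions, already for one quadratic system with rational coefficients.

## 2. The FGBFI Method with Rescaling

Fix positive integers $\alpha_1,\dots,\alpha_n,k$ such that every monomial of $F_p$ has weight at most $\alpha_p+k$, where $x_j$ has weight $\alpha_j$. The *standard weights* $\alpha_p=k=1$ are always admissible. Other weights suit such systems as $\dot x_1=x_2$, $\dot x_2=x_1^2$, where $\alpha=(2,3)$ and $k=1$.

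Let $M$ be the least common multiple of the $\alpha_p$. For $u=(u_0,\dots,u_n)$ put
$$\nu(u)=\Big(u_0^{2M}+\sum_{p=1}^n u_p^{2M/\alpha_p}\Big)^{1/(2M)},\qquad \rho(X)=\nu(1,X),$$
$$f_p(u)=u_0^{\alpha_p+k}F_p\big(u_1/u_0^{\alpha_1},\dots,u_n/u_0^{\alpha_n}\big).$$
The $f_p$ are polynomials. For the standard weights, $\rho^2=1+|X|^2$.

A *$\delta$-solution* is a locally Lipschitz function $Y(t)$ such that, almost everywhere,
$$|\dot Y_p-F_p(Y)|\le\delta\,\rho(Y)^{\alpha_p+k},\qquad p=1,\dots,n.$$
For the standard weights this means, up to a constant factor in $\delta$, that the coefficients of (1) are perturbed by measurable functions of $t$ bounded by $\delta$.

Let $T_\delta$ be the supremum of those $b$ for which a $\delta$-solution with $Y(0)=X^0$ exists on $[0,b]$. Clearly $T_\delta\ge T$.

**Definition 1.** The solution of (1) *explodes stably* (for the chosen weights) if $T<\infty$ and $T_\delta\to T$ as $\delta\to0$.

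Next, we describe the numerical method. It uses the coefficient recurrence of [1], but the variables are rescaled before each step, in the spirit of Berger and Kohn [15]. Steps of comparable length are used in [12].

Let the data of (1) be rational, and let the integer $\Gamma\ge1$ bound the sum of the absolute values of the coefficients of each $F_p$. Put
$$\vartheta=\tfrac12(4n)^{-M},\qquad \Delta=\vartheta/\Gamma .$$
For $\lambda\ge1$, the substitution $x_p=\lambda^{\alpha_p}y_p$, $t=t_j+\Delta\lambda^{-k}\theta$ gives the quadratic system $dy/d\theta=\Delta f(1/\lambda,y)$. The coefficient sums of $f(1/\lambda,\cdot)$ are again at most $\Gamma$.

**Algorithm 1** (order $d$, number of steps $l$). Set $t_0=0$ and $Y^0=X^0$. For $j=0,\dots,l-1$:

1. Let $\lambda$ be the least power of two with $\lambda\ge\rho(Y^j)$, and set $\Upsilon_0=(Y^j_p/\lambda^{\alpha_p})_{p=1}^n$.
2. For $i=0,\dots,d-1$, take the coefficient of $\theta^i$ in $f(1/\lambda,\Upsilon_0+\dots+\Upsilon_i\theta^i)$ and multiply it by $\Delta/(i+1)$. Round each component toward zero to a multiple of $4^{-d}$, and call the result $\Upsilon_{i+1}$.
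3. With $P(\theta)=\sum_{i=0}^d\Upsilon_i\theta^i$, set $Y^{j+1}_p=\lambda^{\alpha_p}P_p(1)$ and $t_{j+1}=t_j+\Delta\lambda^{-k}$.

Return $t_l$.

The arcs $\lambda^{\alpha_p}P_p(\theta)$, $0\le\theta\le1$, join into a continuous curve $Y(t)$ on $[0,t_l]$. Below, $C$ denotes positive constants that do not depend on $\delta,d,l$ or time.

**Lemma 1.** *The curve $Y$ is a $\delta$-solution with $\delta\le C2^{-d}$. On each step, $\lambda/4\le\rho(Y)\le5\lambda/4$.*

*Proof.* We have $\|\Upsilon_0\|_\infty\le1$. If $\|\Upsilon_j\|_\infty\le\vartheta^j$ for $j\le i$, then the coefficient in item 2 is at most $\Gamma(i+1)\vartheta^i$. Rounding toward zero does not increase it. Hence $\|\Upsilon_i\|_\infty\le\vartheta^i$ for all $i$, and
$$\|P(\theta)-\Upsilon_0\|_\infty\le2\vartheta=(4n)^{-M}.$$

The function $\nu$ is the $\ell^{2M}$-norm of the vector $(u_0,|u_1|^{1/\alpha_1},\dots,|u_n|^{1/\alpha_n})$. During the step each of the last $n$ entries changes by at most $1/(4n)$. So $\rho(Y)/\lambda=\nu(1/\lambda,P(\theta))$ differs by at most $1/4$ from its initial value, which lies in $(1/2,1]$.

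The coefficient of $\theta^i$ in the residual $P'-\Delta f(1/\lambda,P)$ is at most $(i+1)4^{-d}$ for $i<d$, and at most $(i+1)4^{-i-1}$ for $i\ge d$. Thus the residual is at most $C2^{-d}$ on $[0,1]$. Finally, $\dot Y_p-F_p(Y)$ is the $p$-th component of the residual multiplied by $\lambda^{\alpha_p+k}/\Delta$, and $\lambda\le4\rho(Y)$. ∎

## 3. The Systems of Explosive Type and the Criterion of Stable Explosion

In this section $F$ may be any real polynomial vector field with admissible weights. We use the quasi-homogeneous Poincaré compactification [5]. The map
$$u(X)=\big(1/\rho,\;x_1/\rho^{\alpha_1},\dots,x_n/\rho^{\alpha_n}\big)$$
identifies $\mathbb R^n$ with the part $\Sigma_+=\{u_0>0\}$ of the smooth compact hypersurface $\Sigma=\{\nu=1\}$. The equator $E=\Sigma\cap\{u_0=0\}$ represents infinity.

In the time $s$ given by $ds=\rho^k dt$, the system becomes
$$u_0'=-g(u)u_0,\qquad u_p'=f_p(u)-\alpha_pg(u)u_p,\qquad g=\sum_{p=1}^n\frac{u_p^{2M/\alpha_p-1}f_p}{\alpha_p},\tag{2}$$
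and $(\log\rho)'=g$. A $\delta$-solution satisfies the same equations with $f_p+e_p(s)$ in place of $f_p$, where $|e_p|\le\delta$.

Write (2) as $u'=G(u)$. This field is tangent to $\Sigma$ and to $E$. Let $\Phi_s$ be its flow on $\Sigma$, and put
$$h=\Phi_1,\qquad S_s(u)=\int_0^sg(\Phi_\tau u)\,d\tau,\qquad S=S_1 .$$
Then
$$(\Phi_su)_0=u_0e^{-S_s(u)}.\tag{3}$$
Let $u^j=h^j(u(X^0))$, and let $\omega$ be the set of limit points of this sequence. It is nonempty, and $h(\omega)=\omega$.

**Definition 2.** For $v\in C^1(\Sigma)$ let $Lv=\nabla v\cdot G+gv$. We call $v$ a *certificate* if
$$Lv>0\quad\text{on}\quad K_v=\{u\in\Sigma:\ u_0\ge0,\ v(u)\ge0\}.$$

The function $V(X)=\rho(X)v(u(X))$ satisfies $\dot V=\rho^{k+1}Lv$ along solutions. It will play the role of the distinguished phase coordinate in [1].

Before stating the criterion, we prove three lemmas.

**Lemma 2.** *Let $v$ be a certificate with $v(u^0)>0$. Then $T<\infty$, and there are $C,\kappa,\gamma,\delta_0>0$ with the following property. For $\delta\le\delta_0$, every non-extendable $\delta$-solution with $|Y(0)-X^0|\le\delta$ explodes at a time $T_Y$, and*
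$$\rho(Y)^{-k}\le Ce^{-\kappa s},\qquad |T_Y-T|\le C\delta^\gamma.\tag{4}$$
*Moreover, $\rho(X(t))$ and $V(X(t))$ lie between two positive multiples of $(T-t)^{-1/k}$.*

*Proof.* Along a non-extendable $\delta$-solution, $s$ runs over $[0,\infty)$. Indeed, either $t$ or $\rho$ is unbounded, while $ds\ge dt$ and $|(\log\rho)'|\le C$.

Let $Lv\ge2c>0$ on $K_v$ and $|v|\le b$ on $\Sigma$. For small $\delta$ we have $V(Y(0))\ge V(X^0)/2$, and
$$V'=\rho\,(Lv+O(\delta))\ge c\rho\ge cV/b$$
as long as $V>0$. Hence $V$ remains positive and grows at least like $e^{cs/b}$. Since $\rho\ge V/b$, the first estimate in (4) holds with $\kappa=kc/b$. In particular, $T_Y=\int_0^\infty u_0^k\,ds$ is finite, and so is $T$.

Let $\Lambda>0$ be a Lipschitz constant of $G$. By Gronwall's inequality, the images of $X$ and $Y$ on $\Sigma$ differ by at most $C\delta e^{\Lambda s}$ at time $s$. Therefore
$$|T_Y-T|\le C\int_0^\infty\min\{\delta e^{\Lambda s},e^{-\kappa s}\}\,ds\le C\delta^{\kappa/(\kappa+\Lambda)}.$$

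For the exact solution, $|\rho'|\le C\rho\le CV'$. Hence $V/b\le\rho\le CV$. It follows that $\dot V$ lies between two positive multiples of $V^{k+1}$, and integration from $t$ to $T$ gives the last assertion. ∎

For $u,\bar u\in\Sigma_+$, we say that there is an *$\eta$-step* from $u$ to $\bar u$ if
$$|\bar u-h(u)|<\eta,\qquad \big|\log\big(\bar u_0/h(u)_0\big)\big|<\eta .$$

**Lemma 3.** *For every $\delta>0$ there is $\eta=\eta(\delta)>0$ such that the ends of any $\eta$-step are joined by a $\delta$-solution of positive duration.*

*Proof.* Let $u(s)=\Phi_su$. For $0\le s\le1$ define
$$\tilde u_p(s)=u_p(s)+s\,(\bar u_p-u_p(1)),\qquad \tilde u_0(s)=u_0(s)\,(\bar u_0/u_0(1))^s .$$
This curve joins $u$ to $\bar u$. Put $Y_p=\tilde u_p/\tilde u_0^{\alpha_p}$ and $dt=\tilde u_0^kds$. Then
$$\dot Y_p-F_p(Y)=\tilde u_0^{-\alpha_p-k}\Big[\tilde u_p'-\alpha_p\tilde u_p\frac{\tilde u_0'}{\tilde u_0}-f_p(\tilde u)\Big],\qquad \rho(Y)=\frac{\nu(\tilde u)}{\tilde u_0}.$$
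By (2), the bracket vanishes for the curve $u(s)$. The quantities $\tilde u$, $\tilde u_p'$ and $\tilde u_0'/\tilde u_0$ differ from those of $u(s)$ by $O(\eta)$, uniformly in $u$. So the bracket is $O(\eta)$, and $\nu(\tilde u)\ge1/2$ for small $\eta$. Thus $Y$ is a $C\eta$-solution. ∎

**Lemma 4.** *Let $U\subset E$ be relatively open, with*
$$\Phi_s(U)\subset U\ \ (s\ge0),\qquad h(\overline U)\subset U,\qquad \omega\subset U,$$
*and let $S_m>0$ on $\overline U$ for some $m>0$. Then there is a polynomial certificate $v$ with rational coefficients such that $v(u^0)>0$.*

*Proof.* Choose a smooth function $\chi:E\to[0,1]$ with $\{\chi>0\}=U$ and $\chi=1$ on $h(\overline U)$. On $E$ put
$$w=\int_{-1}^0\chi\circ\Phi_s\,ds,\qquad \psi=\frac1m\int_0^mS_s\,ds .$$
Their derivatives along the flow satisfy
$$w'=\chi-\chi\circ h^{-1},\qquad \psi'+g=S_m/m .$$
By forward invariance, $w=0$ outside $U$. Let $2c>0$ be the minimum of $w$ on the compact set $\{\chi=1\}$.

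If $\chi(h^{-1}\xi)>0$, then $\chi(\xi)=1$. Hence $w'\ge0$, and $w'(\xi)=0$ is possible only when $\chi(\xi)$ is $0$ or $1$. In these cases $w(\xi)=0$ or $w(\xi)\ge2c$. So $w'>0$ on $\{w=c\}$. For $v_1=e^\psi(w-c)$ we obtain
$$Lv_1=e^\psi\big[(w-c)S_m/m+w'\big]>0\quad\text{on }\{v_1\ge0\}.$$
Also $v_1>0$ on $\omega$, because $\omega=h(\omega)\subset\{\chi=1\}$.

Extend $v_1$ smoothly to $\Sigma$, and let $v_2=v_1-Ru_0$. Since $Lu_0=0$, we have $Lv_2=Lv_1$. As $R\to\infty$, the sets $K_{v_2}$ decrease to $E\cap\{v_1\ge0\}$. By compactness, $v_2$ is a certificate for large $R$. It is positive on $\omega$, and hence at some $u^j$.

The function $v_3=e^{S_j}\,v_2\circ\Phi_j$ satisfies $Lv_3=e^{S_j}(Lv_2)\circ\Phi_j$. So it is a certificate with $v_3(u^0)>0$.

The certificate condition says that $\max\{Lv,-v\}>0$ on the compact set $\Sigma_+\cup E$. It is therefore open in the $C^1$ topology, and we can replace $v_3$ by a nearby polynomial with rational coefficients. ∎

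We will also use the theorems of Oseledets and Pesin in the following form [16].

> Let $h$ be a $C^2$ diffeomorphism of a compact manifold with an invariant probability measure $\mu$. For $\mu$-almost every $\xi$, the tangent space at $\xi$ is a direct sum of subspaces, on each of which the exponent $\lim_{j\to\infty} j^{-1}\log|Dh^j\zeta|$ exists and is constant for $\zeta\neq0$. There is a $C^1$ disc through $\xi$, tangent to the sum of the subspaces with positive exponents, whose points $y$ satisfy $\operatorname{dist}(h^{-j}y,h^{-j}\xi)\to0$.

Let us now prove the main theorem. It is an analogue, for explosions, of the converse Lyapunov theorems surveyed in [17]. The use of pseudo-orbits to build a trapping region goes back to Conley [18]. Unstable manifolds were used to prove transverse instability in [19], and Step 4 is a standard averaging argument (see [20]).

**Theorem 1.** *The following statements are equivalent.*

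*(a) The solution of (1) explodes stably.*

*(b) There is a polynomial certificate $v$ with rational coefficients such that $v(u(X^0))>0$.*

*(c) $T<\infty$, and there are $C,\gamma>0$ such that, for all small $\delta$, every non-extendable $\delta$-solution with $|Y(0)-X^0|\le\delta$ explodes at a time within $C\delta^\gamma$ of $T$.*

*In this case $\rho(X(t))$ and $V(X(t))$ are of exact order $(T-t)^{-1/k}$.*

*Proof.* Lemma 2 gives (b)⇒(c) and the last assertion. A $\delta$-solution on $[0,b]$ can be continued by an exact solution, so (c)⇒(a). It remains to assume (a) and to find a set $U$ for Lemma 4. Since $T<\infty$, we have $\omega\subset E$.

For $0<\delta<T$, let $\mathcal R_\delta\subset\Sigma_+$ consist of the points $u(Y(b))$, where $Y$ is a $\delta$-solution on $[0,b]$ with $Y(0)=X^0$ and $b\ge T-\delta$. This set contains $u^j$ for large $j$. It is forward invariant under the flow, and it is closed under $\eta$-steps, where $\eta=\eta(\delta)$ is given by Lemma 3.

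Let $U_\delta$ be the set of $\xi\in E$ that have a neighborhood $O$ in $\Sigma$ with $O\cap\Sigma_+\subset\mathcal R_\delta$. The sets $U_\delta$ are open in $E$, are forward invariant, and increase with $\delta$.

For $\xi\in E$ and $0\le z<1$, let $[\xi,z]\in\Sigma$ be the point with
$$u_0=z,\qquad u_p=(1-z^{2M})^{\alpha_p/(2M)}\xi_p .$$
We call a pair $\xi,\xi'\in E$ an *$\varepsilon$-link with gain $a$* if $|\xi'-h(\xi)|<\varepsilon$ and $|a-S(\xi)|<\varepsilon$. By (3) and uniform continuity, each $\eta/2$-link gives an $\eta$-step from $[\xi,z]$ to $[\xi',ze^{-a}]$, provided that $z$ is below a threshold depending only on $\eta$. The gains of links are bounded, so we obtain the following property.

(∗) *If a chain of $\eta/2$-links leads from $\xi$ to $\xi$ with total gain $a$, then $\eta$-steps lead from $[\xi,z]$ to $[\xi,ze^{-a}]$ for all $z$ below a threshold depending only on $\eta$ and the length of the chain.*

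**Step 1.** *If $[\xi,z]\in\mathcal R_\delta$ for all small $z>0$, then $U_\delta$ contains every $\xi'\in E$ with $|\xi'-h(\xi)|<\eta$.*

Let $\bar u\in\Sigma_+$ be close to $\xi'$, and put $z=\bar u_0e^{S(\xi)}$. By (3) and continuity, there is an $\eta$-step from $[\xi,z]$ to $\bar u$. This proves the claim.

The hypothesis of the claim holds for every $\xi\in U_\delta$. Hence $h(\overline{U_\delta})\subset U_\delta$.

**Step 2.** *We have $\omega\subset U_\delta$.*

Let $\xi\in\omega$. For large $j$ write $u^j=[\xi_j,z_j]$, where $z_j\to0$. For all large $j$, the pair $\xi_j,\xi_{j+1}$ is an $\eta/8$-link with gain $\log(z_j/z_{j+1})=S(u^j)$.

Choose large $i<j$ such that $z_j<z_i$ and both $\xi_i,\xi_j$ are very close to $\xi$. Replacing these two points by $\xi$, we get a closed chain of $\eta/4$-links with positive total gain. By varying one gain, we get closed chains of $\eta/2$-links, all of the same length, whose total gains fill an open interval $I\subset(0,\infty)$.

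The set $\mathcal R_\delta$ contains $[\xi,z]$ for some arbitrarily small $z$. Indeed, there is an $\eta$-step from $u^{j-1}$ to $[\xi,z_j]$ whenever $\xi_j$ is close to $\xi$. Finite sums of elements of $I$ cover a half-line. So repeated use of (∗) shows that $[\xi,z]\in\mathcal R_\delta$ for all small $z$. Step 1 gives $h(\xi)\in U_\delta$, and $h(\omega)=\omega$ completes the step.

**Step 3.** *Every ergodic $h$-invariant probability measure $\mu$ on $A=\bigcap_\delta\overline{U_\delta}$ satisfies $a:=\int S\,d\mu>0$.*

Note that $\operatorname{supp}\mu=h(\operatorname{supp}\mu)\subset U_\delta$ for every $\delta$.

Suppose that $a=0$, and fix $\delta$. By the Birkhoff and Poincaré theorems, there are $\xi\in\operatorname{supp}\mu$ and $j\ge1$ with
$$|h^j\xi-\xi|<\eta/2,\qquad |S_j(\xi)|<j\eta/2 .$$
The chain $\xi,h\xi,\dots,h^{j-1}\xi,\xi$ with the gains $S(h^i\xi)-S_j(\xi)/j$ consists of $\eta/2$-links and has total gain zero. By (∗), for small $z$ a $\delta$-solution leads from $[\xi,z]\in\mathcal R_\delta$ back to the same point. It can be repeated forever. Thus $T_\delta=\infty$ for every $\delta$, contrary to (a).

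Suppose that $a<0$. Take $\xi\in\operatorname{supp}\mu$ at which the Oseledets and Pesin theorems hold for $h$ on $\Sigma$, and at which $S_j(\xi)/j\to a$. Differentiating (3) at $\xi$, we get
$$du_0(Dh^j\zeta)=e^{-S_j(\xi)}du_0(\zeta),\qquad \zeta\in T_\xi\Sigma .$$
The form $du_0$ is nonzero on $T_\xi\Sigma$, so it is nonzero on one of the Oseledets subspaces. The exponent of that subspace is at least $-a>0$. Hence the unstable disc is transverse to $E$ and contains a point $y\in\Sigma_+$.

The points $h^{-j}y\in\Sigma_+$ approach the compact set $\operatorname{supp}\mu\subset U_\delta$, so they belong to $\mathcal R_\delta$ for large $j$. Consequently $y\in\mathcal R_\delta$ for every $\delta$. The exact solution starting at $y$ exists for some time $\tau>0$ that does not depend on $\delta$. Therefore $T_\delta\ge T-\delta+\tau$, again contrary to (a).

**Step 4.** *For some integer $m$ we have $S_m>0$ on $\overline{U_{1/m}}$.*

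Otherwise, for every large $m$ there is $\xi^m\in\overline{U_{1/m}}$ with $S_m(\xi^m)\le0$. The uniform measure on the points $\xi^m,\dots,h^{m-1}\xi^m$ is carried by $\overline{U_{1/m}}$. A weak limit $\mu$ of these measures is invariant, is carried by $A$, and satisfies $\int S\,d\mu\le0$. One of its ergodic components contradicts Step 3.

Thus Lemma 4 applies to $U=U_{1/m}$, and (b) follows. ∎

Note that the theorem of [1] is a special case. Up to a change of sign, its hypotheses give an equation
$$\dot x_q=c+\langle Q(X-X^*),X-X^*\rangle$$
with $c\ge0$, a positive definite matrix $Q$, and $x_q(0)>x^*_q$. Take the standard weights, a rational $a\in(x_q^*,x_q(0))$, and $v=u_q-au_0$, so that $V=x_q-a$. At the finite points of $K_v$ we have $Lv=\dot x_q/\rho^2>0$, and on $E$ the function $Lv$ is a positive definite form. Hence $v$ is a certificate. Besides the asymptote of $x_q$, we obtain its rate and its stability.

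Lemma 4 also covers every solution that tends to a linearly stable equilibrium of (2) on $E$. At such a point $g>0$, and a small trapping neighborhood serves as $U$.

Let us consider an example in which the dynamics at infinity is chaotic. Put $\ell=x_3+x_4$ and
$$\begin{cases}\dot x_1=\ell x_1+10x_4(x_2-x_1),\\ \dot x_2=\ell x_2+x_4(28x_1-x_2)-x_1x_3,\\ \dot x_3=\ell x_3+x_1x_2-\frac83x_3x_4,\\ \dot x_4=\ell x_4 .\end{cases}\tag{5}$$
The right-hand side vanishes at $(0,1,0,0)$. So no linear combination of the equations is definite, and the theorem of [1] does not apply.

For $x_4>0$, the vector $y=(x_1,x_2,x_3)/x_4$ solves the classical Lorenz system in the time $d\tau=x_4\,dt$, and
$$\frac{d}{d\tau}\Big(\log x_4+\frac38\Big(y_3-\frac{y_1^2}{20}\Big)\Big)=1+\frac38y_1^2\ge1 .\tag{6}$$
Every sufficiently large ball centered at $(0,0,38)$ absorbs all Lorenz trajectories, and the Lorenz field points strictly inward on its boundary. With the standard weights, let $U$ be the set of directions with $x_4>0$ for which $y$ lies in such an open ball.

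On $\overline U$ the times $s$ and $\tau$ are comparable, and $|X|/x_4$ is bounded. Hence (6) gives $S_m>0$ on $\overline U$ for large $m$. It also gives $x_4\to\infty$ for every solution with $x_4(0)>0$, and then $\omega\subset U$ if the ball is large enough. By Lemma 4 and Theorem 1, all these solutions explode stably, whichever Lorenz trajectory their direction follows.

## 4. The Application of the Method to Localization of the Asymptote

**Theorem 2.** *Let the coefficients and the initial value in (1) be rational, and let admissible weights be given.*

*(i) There is an algorithm that terminates if and only if the solution explodes stably. In that case it returns a certificate $v$ as in Theorem 1(b).*

*(ii) From the data and $v$ one can compute an integer $N_0$ such that, for every $N\ge1$, Algorithm 1 with $d=l=N_0N$ returns a number satisfying*
$$|t_l-T|\le2^{-N}.$$
*For fixed data, this takes $O(N^3)$ arithmetic operations on numbers with $O(N)$ bits.*

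*Proof.* For a given polynomial $v$, the conditions of Theorem 1(b) form a first-order sentence over the reals with rational coefficients. It is decidable by Tarski's theorem [21]. Enumerating all $v$ proves (i).

The constants in Lemma 1 and in (4) are obtained from a positive lower bound for $V(X^0)$ and from bounds for explicit semialgebraic functions on compact semialgebraic sets. So they can be computed by the same theorem.

Let $d$ be so large that the value $\delta$ in Lemma 1 is at most $\delta_0$. Continue the computed curve beyond $t_l$ by the exact solution. This gives a non-extendable $\delta$-solution $Y$, and $|T_Y-T|\le C2^{-\gamma d}$ by (4).

Each step lasts $\Delta\lambda^{-k}$ in the time $t$, with $\rho\ge\lambda/4$. So it lasts at least $4^{-k}\Delta$ in the time $s$. By (4),
$$0\le T_Y-t_l\le\int_{4^{-k}\Delta l}^\infty Ce^{-\kappa s}\,ds .$$
Consequently
$$|t_l-T|\le C\big(2^{-\gamma d}+e^{-\kappa4^{-k}\Delta l}\big),$$
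which determines $N_0$.

One step takes $O(d^2)$ operations. By Lemma 1, $\rho$ grows by at most a factor $5/2$ per step, so $\lambda\le2^{O(l)}$. Also $Y^j-X^0\in4^{-d}\mathbb Z^n$ for all $j$. Hence all numbers have $O(d+l)$ bits. ∎

Note that this estimate includes both truncation and rounding errors, and that it applies to the system (5).

For comparison, the step of [1] is $O(\|X\|^{-2})$. Every exploding solution of (1) satisfies $\|X\|\ge c/(T-t)$ near $T$, so this step is $O((T-t)^2)$. The quantity $1/(T-t)$ then increases by a bounded amount per step. Thus that rule needs at least a constant times $2^N$ steps to come within $2^{-N}$ of the asymptote, even in exact arithmetic.

## 5. The Systems Whose Asymptotes Cannot Be Localized

A number $\beta\in(0,\infty]$ is *lower semicomputable* if the rationals below $\beta$ form a computably enumerable set. Some of these numbers, for example Chaitin's constant, are not computable.

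For rational data, $T$ is always lower semicomputable [13]. We now show that nothing more can be said in general. The proof adapts Richardson's device for simulating integer unknowns by trigonometric functions [22,23].

**Theorem 3.** *There is a single system of the form (1) with integer coefficients whose finite explosion times, for rational initial values, are exactly the finite positive lower semicomputable numbers. The set of rational initial values for which it explodes is $\Sigma^0_2$-complete, and in particular it is not computably enumerable.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [23], there is an integer polynomial $D(i,y_1,\dots,y_m)$ with the following property. Every computably enumerable set $W\subset\mathbb Z^2$ is the projection onto $(y_1,y_2)$ of the integer zeros of $D(i,\cdot)$, where the integer $i$ is computable from a program for $W$.

Given a lower semicomputable $\beta\in(0,\infty]$, choose $i$ for the set
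$$W=\{(a,b):\ b\ge1,\ (a+2)/b<\beta\}.$$
Fix an integer polynomial $K(i,y,t)$, independent of $\beta$, such that
$$K\ge100\Big(1+|t|+\sum_j|\partial_{y_j}D(i,\tilde y)|\Big)\quad\text{whenever }\|\tilde y-y\|_\infty\le1 .$$

For $s\ge0$ put
$$y_j(s)=s\sin s^{2j},\qquad p(s)=2\arctan\sinh s .$$
Since $p'=2\operatorname{sech}s$, we have $0<\pi-p(s)\le4\operatorname{sech}s$. With $y=y(s)$, define
$$H(s,t)=1-8D^2-2(y_2t-y_1)^2-K^2\Big(s^2\operatorname{sech}^2s+\sum_{j=1}^m\sin^2(p(s)y_j)\Big).$$

We claim that
$$H(s,t)>-1\quad\Longrightarrow\quad t<\beta-\frac1{2(s+1)} .\tag{7}$$
If $H>-1$, then $|D|<1/2$ and $|y_2t-y_1|<1$. Also, since $|y_j|\le s$,
$$|\sin\pi y_j|\le|\sin(p(s)y_j)|+4s\operatorname{sech}s<8/K .$$
So there is an integer point $y^*$ with $\|y-y^*\|_\infty<4/K$. By the choice of $K$, we get $|D(i,y^*)|<1$, that is, $D(i,y^*)=0$. Thus $(a,b)=(y_1^*,y_2^*)\in W$, with $b\le s+1$ and $|bt-a|<3/2$. It follows that $t<(a+2)/b-1/(2b)$, which proves (7).

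Take a rational $\varepsilon$ with $0<\varepsilon<\min\{\beta,1/2\}$, and consider
$$\frac{dt}{ds}=\varepsilon e^{sH(s,t)},\qquad t(0)=0 .$$
Since $H\le1$, the solution exists for all $s\ge0$. It is increasing. Let us show that its limit is $\beta$.

First let $\beta<\infty$, and fix $s_1>0$. If $H\le-1$ along the solution on $[0,s_1]$, then $t(s_1)\le\varepsilon<\beta$. Otherwise, let $s_0$ be the supremum of those $s\le s_1$ where $H>-1$. By (7),
$$t(s_1)\le\beta-\frac1{2(s_0+1)}+\varepsilon e^{-s_0}<\beta .$$

Now suppose that $t(s)\to t_*<\beta$. Choose a large integer $b$ and an integer $a$ with $|bt_*-a|\le1/2$. Then $(a,b)\in W$, so $D(i,\cdot)$ has an integer zero $y^*$ beginning with $(a,b)$. By continuity, there is $\eta>0$ such that $H(s,t(s))\ge1/4$ whenever $s$ is large and $\|y(s)-y^*\|_\infty\le\eta$.

For large $R$ we construct intervals $[R,R+1]=J_0\supset J_1\supset\dots\supset J_m$ such that $|J_j|\ge c_jR^{-2j}$ and $|y_j-y_j^*|\le\eta$ on $J_j$, with $c_j>0$ independent of $R$. On $J_{j-1}$ the phase $s^{2j}$ increases by at least $2jc_{j-1}R>2\pi$. So $y_j$ takes the value $y_j^*$ there. The bound $|y_j'|\le CR^{2j}$ then gives $J_j$.

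On $J_m$ the function $t(s)$ increases by at least $\varepsilon c_mR^{-2m}e^{R/4}$, which tends to infinity with $R$. This contradiction shows that $t(s)\to\beta$.

The inverse function $s(t)$ is smooth on $[0,\beta)$, tends to infinity as $t\to\beta$, and satisfies
$$\dot s=q,\qquad q=\varepsilon^{-1}e^{-sH}.$$
Take as phase coordinates
$$t,\ s,\ i,\ q,\ p,\ \operatorname{sech}s,\ \tanh s,\ \sin s^{2j},\ \cos s^{2j},\ \sin(py_j),\ \cos(py_j).$$
The function $H$ is an integer polynomial in these coordinates. By the chain rule, the $t$-derivative of each coordinate is also an integer polynomial in them. The resulting system does not depend on $\beta$. Its initial values are $0$, $1$, $i$ or $1/\varepsilon$, and its maximal interval of existence is $[0,\beta)$.

If this system has degree $r$, take all monomials of degrees $1,\dots,r$ as new coordinates. Their derivatives have degree at most $2r-1$ in the old coordinates, and hence are quadratic in the new ones. This gives a system of the form (1) with the same maximal interval. Together with [13], it proves the first assertion.

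Finally, let $W_e$ be the $e$-th computably enumerable set, and take $\beta=1+\#W_e$ and $\varepsilon=1/4$. The initial value is computable from $e$, and the solution explodes if and only if $W_e$ is finite. The latter problem is $\Sigma_2^0$-complete. The property $T<\infty$ belongs to $\Sigma^0_2$ because $T$ is lower semicomputable uniformly in the data. ∎

Thus no system of finite, algorithmically checkable certificates can cover all explosions of (1). Moreover, for some quadratic systems the approach from the left described in [1] cannot be supplemented by a convergent computable upper bound.

## 6. Conclusions

In this article, the sufficient condition of [1] for a vertical asymptote was replaced by a necessary and sufficient condition for its stability. Continuity of the explosion time under errors already implies a polynomial certificate, Hölder continuity, and the growth rate $(T-t)^{-1/k}$.

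For every stable explosion with rational data, the rescaled FGBFI method encloses the asymptote from both sides, in time polynomial in the number of required digits. For general explosions, the position of the asymptote can be any positive lower semicomputable number.

No bound is claimed for the degree of the certificate or for the time needed to find it, and the constants in Theorem 2 depend on the certificate. It also remains open whether stability under constant perturbations of the coefficients alone implies condition (b) of Theorem 1.
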